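\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{IntroTheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Rook placements and polyomino ideals]{Rook placements and polyomino ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
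Qureshi, Rinaldo and Romeo conjectured that the $h$-polynomial of the
coordinate ring of a simple polyomino counts placements of non-attacking
rooks up to switches. We prove this conjecture by exchanging matchings at
a good leaf of a simplicial forest. In particular, the regularity equals
the rook number. We then turn to polyominoes with holes. For a thin
polyomino, the formula holds exactly when the ring is Cohen--Macaulay, and
this happens exactly when its ideal is unmixed. These properties can
fail, so the conjectured extensions to thin and to arbitrary polyominoes
are false. We also disprove the zig-zag walk conjecture on the primality
of polyomino ideals.
\end{abstract}
\maketitle

\section{Introduction}

A {\em cell} is a unit square with vertices in $\mathbb Z^2$. Let $\cP$ be
a finite nonempty collection of cells, let $V(\cP)$ be its set of vertices,
and let $S=K[x_v:v\in V(\cP)]$, where $K$ is a field. An {\em inner
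interval} of $\cP$ is a rectangle which is a union of cells of $\cP$. If
$a,b$ and $c,d$ are its two pairs of opposite corners, then $x_ax_b-x_cx_d$
is an {\em inner minor}. Qureshi~\cite{Q} introduced the ideal $I_\cP$
generated by the inner minors and the {\em coordinate ring}
$K[\cP]=S/I_\cP$. We write the Hilbert series of this ring as
$h_\cP(t)/(1-t)^{\dim K[\cP]}$. The collection $\cP$ is a {\em polyomino}
if its cells are connected through common sides, and a polyomino is
{\em simple} if the same holds for the cells outside it. A collection is
{\em thin} if it contains no $2\times2$ block of cells.

The polynomial $h_\cP(t)$ has been related to rooks placed on $\cP$. Two
rooks attack each other if they are joined by a horizontal or vertical run
of cells of $\cP$. A {\em switch} of a non-attacking placement moves two
rooks from opposite corner cells of an inner interval to the other two
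corner cells. The {\em switching rook polynomial} is
$\rho_\cP(t)=\sum_k\rho_kt^k$, where $\rho_k$ counts the placements of $k$
non-attacking rooks up to sequences of switches. Its degree is the
{\em rook number} of $\cP$. If $\cP$ is thin, there are no switches and
$\rho_\cP(t)$ is the ordinary rook polynomial.

Ene, Herzog, Qureshi and Romeo~\cite{EHQR} showed that the regularity of
an $L$-convex polyomino is its rook number. Rinaldo and Romeo~\cite{RR}
proved that $h_\cP=\rho_\cP$ for simple thin polyominoes and conjectured it
for all thin polyominoes. Qureshi, Rinaldo and Romeo~\cite{QRR} introduced
switches, proved the equality for parallelogram polyominoes, and
conjectured it for all simple polyominoes. It was later proved for frame
polyominoes~\cite{JN}, for prime closed paths~\cite{CNU} and for certain
convex collections~\cite{NQR}, and it was conjectured for all polyominoes
in~\cite{JN} and for all collections of cells in~\cite{NQR}. Our first
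result proves the conjecture of Qureshi, Rinaldo and Romeo.

\begin{IntroTheorem}[Theorem~\ref{thm:simple}]\label{intro:simple}
Let $\cP$ be a simple polyomino. Then $h_\cP(t)=\rho_\cP(t)$, and
$\reg K[\cP]$ is the rook number of $\cP$.
\end{IntroTheorem}

We borrow the method from the work of Amalore Nambi, Navarra, Qureshi and
Veer on squarefree powers of simplicial forests~\cite{ANQV}. They record a
matching by the set of vertices that it covers, and they use the nested
intersections of a good leaf to exchange matchings and to reduce to smaller
forests. Here the same mechanism acts on two graphs at once. The matchings
of the first are the rook placements, and the edge ring of the second is
$K[\cP]$. One good leaf provides an exchange in both graphs, and the two
resulting recursions agree.

For polyominoes with holes we obtain an exact criterion in the thin case.
We call an ideal {\em unmixed} if its minimal primes have the same height.
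The {\em components} of $\cP$ are the maximal polyominoes contained in it.

\begin{IntroTheorem}[Theorem~\ref{thm:thin}]\label{intro:thin}
Let $\cP$ be a collection of cells each of whose components is simple or
thin. Then the following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] $h_\cP(t)=\rho_\cP(t)$;
\item[\textnormal{(b)}] $K[\cP]$ is Cohen--Macaulay;
\item[\textnormal{(c)}] $I_\cP$ is unmixed;
\item[\textnormal{(d)}] $\hgt I_\cP$ is the number of cells of $\cP$.
\end{enumerate}
\end{IntroTheorem}

Thus every thin polyomino with a prime ideal has a Cohen--Macaulay ring and
satisfies the rook formula, whatever the number of holes.

Herzog, Hibi and Moradi~\cite{HHM} showed that (c) implies (d) for every
collection of cells. To our knowledge, it has been open whether (b), (c)
and (d) hold for all polyominoes. A related conjecture of Mascia, Rinaldo
and Romeo~\cite{MRR} asserts that the ideal of a polyomino is prime if and
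only if the polyomino has no zig-zag walk (Definition~\ref{def:zigzag}).
All these statements fail.

\begin{IntroTheorem}[Theorems~\ref{thm:mixed} and~\ref{thm:zigzag}]\label{intro:examples}
\leavevmode
\begin{enumerate}
\item[\textnormal{(a)}] There is a thin polyomino with $15$ cells which
satisfies none of the conditions of Theorem~\ref{intro:thin}.
\item[\textnormal{(b)}] There is a polyomino with $28$ cells which has no
zig-zag walk and whose ideal is not prime.
\end{enumerate}
\end{IntroTheorem}

Part (a) disproves the conjectures of~\cite{RR,JN,NQR} recalled above. We
do not know whether Theorem~\ref{intro:thin} extends to polyominoes that
are neither simple nor thin.

In Section~\ref{sec:prelim} we attach two bipartite graphs to a polyomino
and describe the exchange at a good leaf. Section~\ref{sec:simple} proves
Theorem~\ref{intro:simple}. Section~\ref{sec:thin} constructs a free
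complex for every thin polyomino and deduces Theorem~\ref{intro:thin}. The
counterexamples are in Section~\ref{sec:examples}.

\section{Polyominoes, matchings, and good leaves}\label{sec:prelim}

Let $\cP$ be a collection of cells. Its {\em edges} are the sides of its
cells. A {\em row} of $\cP$ is a maximal horizontal run of consecutive
cells, and a {\em horizontal line} is a maximal horizontal segment made of
edges. {\em Columns} and {\em vertical lines} are defined in the same way.
A {\em strip} is a row or a column. The {\em rungs} of a row are the
vertical sides of its cells, and the rungs of a column are the horizontal
sides of its cells. We always regard a row and a column as different
strips, even if they consist of the same single cell. Then every edge is a
rung of exactly one strip, and a strip with $m$ cells has $m+1$ rungs.

Let $B_\cP$ be the bipartite graph on the rows and the columns, where a row
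is adjacent to a column if they share a cell. Its edges are the cells of
$\cP$, and its matchings are the placements of non-attacking rooks. Let
$G_\cP$ be the bipartite graph on the horizontal and the vertical lines,
where two lines are adjacent if they meet. Its edges are the vertices of
$\cP$.

For a graph $G$, we write $N(a)$ for the set of neighbours of $a$. The
{\em edge ring} $K[G]$ is generated by the monomials $y_ay_b$ with
$ab\in E(G)$, each placed in degree one. Its Hilbert series is denoted by
$H_G(t)$. Thus the coefficient of $t^k$ in $H_G(t)$ is the number of degree
vectors of multisets of $k$ edges. A bipartite graph is {\em chordal
bipartite} if every cycle of length at least six has a chord.

\begin{Theorem}[{\cite[Section~2]{QSS}; see also~\cite{HS}}]\label{thm:QSS}
Let $\cP$ be a simple polyomino. Then $G_\cP$ is chordal bipartite,
$K[\cP]\cong K[G_\cP]$ as graded rings, and $K[\cP]$ is a normal
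Cohen--Macaulay domain.
\end{Theorem}

The following fact is well known; see~\cite{Q,HHM}.

\begin{Lemma}\label{lem:height}
For every collection of cells $\cP$, the ideal $I_\cP$ has a minimal prime
of height $|\cP|$.
\end{Lemma}

\begin{proof}
Invert all the variables. The relation $x_ax_b/(x_cx_d)=1$ of an inner
interval is then the product of the relations of its cells. The relation of
a cell expresses the variable at its upper right corner through variables
at vertices with a smaller sum of coordinates. Distinct cells have distinct
upper right corners. Hence this localization of $K[\cP]$ is a Laurent
polynomial ring in $|V(\cP)|-|\cP|$ variables.
\end{proof}

For a bipartite graph $B$, put
\[
\mu_B(t)=\sum_W t^{|W|/2},
\]
where $W$ runs over the sets that occur as the vertex set of a matching,
including the empty set. For $k\geq1$, the coefficient of $t^k$ is the
number of minimal generators of the $k$-th squarefree power of the edge
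ideal of $B$. A {\em switch} in a bipartite graph replaces two opposite
edges of a $4$-cycle by the other two. It can be applied to matchings and
to multisets of edges, and it preserves degree vectors.

An edge $ab$ of a bipartite graph is {\em bisimplicial} if every vertex of
$N(a)$ is adjacent to every vertex of $N(b)$. The next lemma is due to
Golumbic and Goss~\cite{GG}. We derive it from good leaves, which are the
tool used in~\cite[Section~4]{ANQV}.

A facet of a simplicial complex is a {\em good leaf} if its intersections
with the other facets form a chain. A {\em special cycle} is a cyclic
sequence $F_1,v_1,\ldots,F_s,v_s$ of distinct facets and distinct vertices
in which each $F_i$ contains $v_{i-1}$ and $v_i$ and no other $v_j$. The
complexes without special cycles of length $s\geq3$ are the simplicial
forests, and each of them has a good
leaf~\cite[Theorem~3.2, Corollary~3.4]{HHTZ}.

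\begin{Lemma}\label{lem:leaf}
A connected chordal bipartite graph with at least one edge has a
bisimplicial edge.
\end{Lemma}

\begin{proof}
Let $A$ be one vertex class, and consider the complex with facets
$N(a)\cup\{a\}$, $a\in A$. A special cycle of length $s\geq3$ would give a
chordless cycle of length $2s$ in the graph. So the complex has a good leaf
$N(a)\cup\{a\}$, and the sets $N(a)\cap N(a')$, $a'\in A$, form a chain.
Choose $b\in N(a)$ outside every member of this chain that differs from
$N(a)$. Then $N(a)\subseteq N(a')$ for all $a'\in N(b)$.
\end{proof}

\begin{Lemma}\label{lem:exchange}
Let $ab$ be a bisimplicial edge of a bipartite graph $G$. A matching or a
multiset of edges that covers $a$ and $b$ contains $ab$ after at most one
switch. Consequently,
\begin{align}
(1-t)H_G&=H_{G-a}+H_{G-b}-H_{G-a-b},\label{eq:H}\\
\mu_G&=\mu_{G-a}+\mu_{G-b}-(1-t)\mu_{G-a-b}.\label{eq:mu}
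\end{align}
\end{Lemma}

\begin{proof}
If $ab$ is not used, then edges $ab'$ and $a'b$ are used for some $a'\neq a$
and $b'\neq b$. Since $a'b'$ is an edge, we can replace them by $ab$ and
$a'b'$.

The degree vectors that vanish at $a$ or at $b$ contribute
$H_{G-a}+H_{G-b}-H_{G-a-b}$ to $H_G$. By the first assertion, the others
arise by adding $ab$ to an arbitrary degree vector, so they contribute
$tH_G$. This gives~\eqref{eq:H}. Likewise, the vertex sets of matchings
that miss $a$ or $b$ contribute $\mu_{G-a}+\mu_{G-b}-\mu_{G-a-b}$ to
$\mu_G$, and the others contribute $t\mu_{G-a-b}$.
\end{proof}

\section{Simple polyominoes}\label{sec:simple}

We want to apply~\eqref{eq:H} to $G_\cP$ and~\eqref{eq:mu} to $B_\cP$ at
the same time. For the induction we pass to a class of graphs that is
closed under the required deletions.

\subsection{Bipartite graphs on two trees}

\begin{Definition}\label{def:tree-pair}
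A {\em tree system} is a triple $(G,T,T')$, where $T$ and $T'$ are disjoint
trees and $G$ is a connected chordal bipartite graph with classes $V(T)$
and $V(T')$, such that the neighbourhood in $G$ of each vertex induces a
subtree of the opposite tree. Its {\em crossing graph} is the bipartite
graph with classes $E(T)$ and $E(T')$ in which $aa'$ is adjacent to $bb'$
if $b,b'\in N(a)\cap N(a')$.
\end{Definition}

In this subsection, $N(\cdot)$ always refers to $G$.

\begin{Lemma}\label{lem:contract}
Let $(G,T,T')$ be a tree system with crossing graph $B$. Let $r=aa'$ be an
edge of $T$ with $N(a)\subseteq N(a')$, and let $T/r$ be obtained by
contracting $r$ to $a'$. Then $(G-a,T/r,T')$ is a tree system, and its
crossing graph is $B-r$.
\end{Lemma}

\begin{proof}
The graph $G-a$ is chordal bipartite, and it is connected because $a'$ can
replace $a$ in every walk. For $b\in V(T')$, the set $N(b)\setminus\{a\}$
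is the image of the subtree $N(b)$ in $T/r$, so it is a subtree.

The edges of $T/r$ are those of $T$ other than $r$, except that an edge
$aa''$ becomes $a'a''$. Every subtree containing $a'$ and $a''$ contains
$a$. Together with $N(a)\subseteq N(a')$, this gives
$N(a')\cap N(a'')=N(a)\cap N(a'')$. So this edge keeps its neighbours in
the crossing graph.
\end{proof}

\begin{Theorem}\label{thm:trees}
Let $(G,T,T')$ be a tree system with crossing graph $B$, and let
$n=|V(G)|$.
\begin{enumerate}
\item[\textnormal{(a)}] $H_G(t)=\mu_B(t)/(1-t)^{n-1}$.
\item[\textnormal{(b)}] Two matchings of $B$ with the same vertex set are
connected by switches.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use induction on $n$. If $n=2$, then $G$ is an edge and $B$ is empty,
and both assertions hold. Let $n>2$, and let $ab$ be a bisimplicial edge of
$G$ given by Lemma~\ref{lem:leaf}, with $a\in V(T)$.

Suppose first that one end of this edge has degree one, say $N(a)=\{b\}$.
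The subtree $N(b)$ has at least two vertices, so it contains an edge
$r=aa'$. Lemma~\ref{lem:contract} applies to $r$. Moreover,
$H_G=H_{G-a}/(1-t)$, and $r$ is isolated in $B$. Both assertions follow by
induction.

Otherwise the subtrees $N(b)$ and $N(a)$ contain edges $r=aa'$ and $c=bb'$,
respectively. As $ab$ is bisimplicial, $N(a)\subseteq N(a')$ and
$N(b)\subseteq N(b')$. By Lemma~\ref{lem:contract} and its symmetric
version, $G-a$, $G-b$ and $G-a-b$ belong to tree systems with crossing
graphs $B-r$, $B-c$ and $B-r-c$.

We claim that $rc$ is a bisimplicial edge of $B$. It is an edge, since
$b,b'\in N(a)\subseteq N(a')$. If $r_1$ is adjacent to $c$, then both ends
of $r_1$ lie in $N(b)$. If $c_1$ is adjacent to $r$, then both ends of
$c_1$ lie in $N(a)$. Since $ab$ is bisimplicial, $r_1$ is adjacent to
$c_1$. This proves the claim.

Now~\eqref{eq:H}, the induction hypothesis and~\eqref{eq:mu} give
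\[
(1-t)^{n-1}H_G=\mu_{B-r}+\mu_{B-c}-(1-t)\mu_{B-r-c}=\mu_B,
\]
which is (a). For (b), let two matchings have the same vertex set $W$. If
$W$ misses $r$ or $c$, we use induction in $B-r$ or $B-c$. Otherwise, by
Lemma~\ref{lem:exchange}, we may assume that both matchings contain $rc$,
and we use induction in $B-r-c$.
\end{proof}

\begin{Remark}
Suppose that $T$ and $T'$ are stars and that each centre is adjacent in $G$
to the whole opposite class. Then $G$ is obtained from $B$ by adding these
two centres. In this case (a) follows from results of Ohsugi and
Tsuchiya~\cite{OT} and K\'alm\'an and Postnikov~\cite{KP}, even without
chordality.
\end{Remark}

\subsection{Rook placements and the main result}

Let $T_\cP$ be the graph whose vertices are the horizontal lines of $\cP$
and whose edges are the rows, each row joining the lines that contain its
lower and upper sides. Define $T'_\cP$ in the same way from the vertical
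lines and the columns.

\begin{Lemma}\label{lem:polyomino}
If $\cP$ is a simple polyomino, then $(G_\cP,T_\cP,T'_\cP)$ is a tree
system with crossing graph $B_\cP$. The switches of rook placements are the
switches of matchings in $B_\cP$.
\end{Lemma}

\begin{proof}
The three graphs are connected because $\cP$ is, and $G_\cP$ is chordal
bipartite by Theorem~\ref{thm:QSS}. Suppose that a row $r$ lies on a cycle
of $T_\cP$, possibly of length two. Choose one rung in each row of the
cycle, and join these rungs along horizontal lines. This gives a closed
curve, made of edges of $\cP$, that crosses the horizontal midline of $r$
exactly once. The two cells just beyond the ends of $r$ are joined by a
path of cells outside $\cP$. Running through their centres closes up the
midline to a second closed curve. The two curves meet exactly once, and
transversally, which is impossible in the plane. So $T_\cP$ is a tree, and
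so is $T'_\cP$.

Consecutive vertices on a vertical line are joined by a rung of a row.
Hence the horizontal lines that meet a vertical line form a path in
$T_\cP$, and symmetrically. So we have a tree system.

Let $r=aa'$ be a row and $c=bb'$ a column. If they share a cell, its
corners show that $b,b'\in N(a)\cap N(a')$. Conversely, assume this
inclusion. The paths $N(b)$ and $N(b')$ then use the edge $r$, so both $b$
and $b'$ contain a rung of $r$. These lines are at distance one, so the two
rungs bound a cell of $r$. The column of this cell joins $b$ to $b'$, and
therefore equals $c$. Thus the crossing graph is $B_\cP$.

Finally, the edges of a $4$-cycle of $B_\cP$ are the four corner cells of a
rectangle whose border cells lie in $\cP$. Since $\cP$ is simple, this
rectangle is an inner interval. Conversely, the four cells involved in a
switch of rooks form a $4$-cycle of $B_\cP$.
\end{proof}

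\begin{Theorem}\label{thm:simple}
Let $\cP$ be a simple polyomino. Then
\[
h_\cP(t)=\mu_{B_\cP}(t)=\rho_\cP(t),
\]
and $\reg K[\cP]$ is the rook number of $\cP$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:QSS}, Lemma~\ref{lem:polyomino} and
Theorem~\ref{thm:trees}(a), the Hilbert series of $K[\cP]$ is
$\mu_{B_\cP}(t)$ divided by a power of $1-t$. Since $\mu_{B_\cP}(1)>0$, the
first equality follows. By Lemma~\ref{lem:polyomino} and
Theorem~\ref{thm:trees}(b), two rook placements are connected by switches
exactly when they occupy the same rows and columns. This is the second
equality. As $K[\cP]$ is Cohen--Macaulay, its regularity is $\deg h_\cP$.
\end{proof}

\begin{Corollary}\label{cor:simple}
Let $\cP$ be a simple polyomino. The coefficients of $h_\cP(t)$ form a
log-concave sequence, and $K[\cP]$ is Gorenstein if and only if
$\rho_\cP(t)$ is palindromic.
\end{Corollary}

\begin{proof}
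The coefficient of $t^k$ in $\mu_{B_\cP}(t)$ is the number of nonzero
$k\times k$ minors of a generic matrix supported on the edges of $B_\cP$.
For any matrix these numbers are log-concave in $k$~\cite{RU}. The second
assertion follows from Stanley's theorem that a standard graded
Cohen--Macaulay domain is Gorenstein exactly when its $h$-polynomial is
palindromic~\cite[Theorem~4.4]{St}.
\end{proof}

\section{Thin polyominoes}\label{sec:thin}

When $\cP$ has holes, $T_\cP$ need not be a tree and $I_\cP$ need not be
prime. For thin $\cP$ we replace the edge ring by a free complex, which
turns out to be a resolution as soon as $I_\cP$ has height $|\cP|$. For a
finite graded free complex $F$ with $F_i=\bigoplus_jS(-j)^{b_{ij}}$, put
$\kappa_F(t)=\sum_{i,j}(-1)^ib_{ij}t^j$.

\begin{Definition}\label{def:rook-complex}
A {\em rook complex} for a collection of cells $\cP$ is a complex $F$ of
finitely generated graded free $S$-modules such that:
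\begin{enumerate}
\item[\textnormal{(F1)}] $F_i=0$ unless $0\leq i\leq|\cP|$;
\item[\textnormal{(F2)}] $H_0(F)=K[\cP]$;
\item[\textnormal{(F3)}] $F_{\mathfrak p}$ is exact for every prime
$\mathfrak p\not\supseteq I_\cP$;
\item[\textnormal{(F4)}] $\kappa_F(t)=(1-t)^{|\cP|}\rho_\cP(t)$.
\end{enumerate}
\end{Definition}

\subsection{A complex on a product of projective lines}

We use the Kempf--Lascoux--Weyman method of pushing forward a Koszul
complex~\cite[Chapter~5]{W}. Throughout this subsection, $\cP$ is thin and
has $n$ strips.

Let $X=(\mathbb P^1_K)^n$, with one factor for each strip $s$ and
homogeneous coordinates $\alpha_s,\beta_s$ on it. We identify the strips
with the standard basis of the Picard group $\mathbb Z^n$ of $X$. Let $e$
be a rung of $s$, with lower or left end $e^-$ and upper or right end
$e^+$. Put $s(e)=s$ and
\[
f_e=\alpha_sx_{e^+}-\beta_sx_{e^-}.
\]
Consider the vector bundles
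\[
\cC_1=\bigoplus_e\cO(-s(e)),\qquad
\cC_2=\bigoplus_{A\in\cP}\cO(-r_A-c_A),
\]
where $r_A$ and $c_A$ are the row and the column of the cell $A$. Let $A$
have row $r$, column $c$, and left, right, lower and upper sides $L,R,D,U$.
Define $\partial:\cC_2\to\cC_1$ by
\[
\partial A=\alpha_cR-\beta_cL-\alpha_rU+\beta_rD.
\]
Expanding both sides shows that
\begin{equation}\label{eq:syzygy}
\alpha_cf_R-\beta_cf_L=\alpha_rf_U-\beta_rf_D.
\end{equation}

\begin{Lemma}\label{lem:bundle}
The map $\partial$ is injective on every fibre. Its cokernel $\cE$ is a
vector bundle of rank $|\cP|+n$, and $\det\cE=\cO(-\mathbf 1)$, where
$\mathbf 1=(1,\ldots,1)$.
\end{Lemma}

\begin{proof}
Suppose that a nonzero vector lies in the kernel at a point of $X$. Let $A$
be a cell in its support, with row $r$ and column $c$. One of
$\alpha_c,\beta_c$ is nonzero, so a vertical side of $A$ occurs in
$\partial A$. To cancel it, the cell $A'$ across this side must also lie in
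the support. Both cells lie in $r$. If $\alpha_r\neq0$, the cells above $A$
and $A'$ lie in the support for the same reason. Otherwise $\beta_r\neq0$,
and the cells below them do. In both cases $\cP$ contains a $2\times2$
block, a contradiction.

A strip with $m$ cells occurs in $m+1$ summands of $\cC_1$ and in $m$
summands of $\cC_2$. This gives the determinant. It also shows that $\cC_1$
has rank $2|\cP|+n$, which gives the rank of $\cE$.
\end{proof}

\begin{Lemma}\label{lem:cohomology}
\begin{enumerate}
\item[\textnormal{(a)}] If $H^j(X,\Lambda^k\cE)\neq0$, then $2j\leq k$ and
$k-j\leq|\cP|$.
\item[\textnormal{(b)}] All cohomology groups of $\cE$ vanish, and
$H^1(X,\Lambda^2\cC_1)\to H^1(X,\Lambda^2\cE)$ is surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
In every characteristic, the exact sequence
$0\to\cC_2\to\cC_1\to\cE\to0$ of vector bundles gives a resolution of
$\Lambda^k\cE$ whose term in homological degree $a$ is
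\[
\mathcal T_{k,a}=\Gamma^a\cC_2\otimes\Lambda^{k-a}\cC_1,
\]
where $\Gamma^a$ is the divided power. Hence, for a line bundle
$\mathcal L$, if $H^j(\Lambda^k\cE\otimes\mathcal L)\neq0$, then
$H^{j+a}(\mathcal T_{k,a}\otimes\mathcal L)\neq0$ for some $a\geq0$. Each
$\mathcal T_{k,a}$ is a sum of line bundles $\cO(-d)$ with
$d\in\mathbb N^n$ and $\sum_sd_s=k+a$. By the K\"unneth formula, if
$d\in\mathbb N^n$ and $H^m(\cO(-d))\neq0$, then no entry of $d$ equals $1$
and exactly $m$ entries are at least $2$.

(a) Taking $\mathcal L=\cO$ gives $2(j+a)\leq k+a$, so $2j\leq k$. Next
take $\mathcal L=\cO(-\mathbf 1)$. If $H^{j+a}(\cO(-d-\mathbf 1))\neq0$,
then all $d_s$ are positive and $j+a=n\leq k+a$. Therefore
\begin{equation}\label{eq:twisted}
H^j(\Lambda^k\cE\otimes\cO(-\mathbf 1))=0\qquad\text{for }j>k.
\end{equation}
The canonical bundle of $X$ is $\cO(-2\cdot\mathbf 1)$. By Serre duality
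and Lemma~\ref{lem:bundle}, $H^j(\Lambda^k\cE)$ is dual to
$H^{n-j}(\Lambda^{|\cP|+n-k}\cE\otimes\cO(-\mathbf 1))$.
By~\eqref{eq:twisted}, this group vanishes when $k-j>|\cP|$.

(b) Every summand $\cO(-d)$ of $\cC_1$, of $\cC_2$ or of
$\cC_2\otimes\cC_1$ has an entry $d_s=1$, so these bundles have no
cohomology. This proves the first assertion. Moreover,
$H^3(\Gamma^2\cC_2)=0$, since the entries of $d$ add up to $4$ there. The
vanishing of $H^2(\mathcal T_{2,1})$ and $H^3(\mathcal T_{2,2})$ gives the
surjectivity.
\end{proof}

\begin{Proposition}\label{prop:complex}
Every thin collection of cells has a rook complex.
\end{Proposition}

\begin{proof}
By~\eqref{eq:syzygy}, the forms $f_e$ induce a map
$\cE\otimes_KS(-1)\to\cO\otimes_KS$ on $X\times\Spec S$. Let $\mathcal K$
be its Koszul complex, so that $\mathcal K_k=\Lambda^k\cE\otimes_KS(-k)$.
Take the \v Cech double complex of $\mathcal K$ for the standard affine
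cover of $X$. The \v Cech complex of $\Lambda^k\cE$ is a complex of vector
spaces, so it is the direct sum of its cohomology and a contractible
complex. Cancelling the contractible summands, as in~\cite[Section~5.2]{W},
shows that the total complex is homotopy equivalent to a graded complex $F$
with
\[
F_i=\bigoplus_{j\geq0}H^j(X,\Lambda^{i+j}\cE)\otimes_KS(-i-j).
\]
This step does not require $\mathcal K$ to be acyclic. Condition (F1)
follows from Lemma~\ref{lem:cohomology}(a).

\emph{Condition \textnormal{(F2)}.} By Lemma~\ref{lem:cohomology}, we have
$F_0=S$ and $F_1=H^1(\Lambda^2\cE)\otimes S(-2)$. The differential is given
by the map $H^1(\Lambda^2\cE)\to S_2$ on the second page of the spectral
sequence of the double complex. This map is natural with respect to
$\cC_1\to\cE$. By Lemma~\ref{lem:cohomology}(b), its image is that of the
corresponding map $H^1(\Lambda^2\cC_1)\to S_2$.

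The space $H^1(\Lambda^2\cC_1)$ has a basis of \v Cech classes
$(\alpha_s\beta_s)^{-1}e\wedge e'$, one for each pair of distinct rungs
$e,e'$ of a strip $s$. The Koszul differential sends this cocycle to
\[
\frac{x_{e^+}\,e'-x_{e'^+}\,e}{\beta_s}
-\frac{x_{e^-}\,e'-x_{e'^-}\,e}{\alpha_s}.
\]
Applying the Koszul differential to either fraction gives
$x_{e^-}x_{e'^+}-x_{e^+}x_{e'^-}$. So, up to sign, the class is mapped to
the inner minor of the interval between $e$ and $e'$. Since $\cP$ is thin,
every inner interval lies in a strip. Hence the image of $F_1$ is $I_\cP$.

\emph{Condition \textnormal{(F3)}.} Suppose that $\mathfrak p$ does not
contain the minor of two rungs $e,e'$ of a strip. This minor is the
determinant of the binary linear forms $f_e$ and $f_{e'}$, so they have no
common zero on $X\times\Spec S_{\mathfrak p}$. Thus $\mathcal K$ is exact
there, and $F_{\mathfrak p}$ is exact.

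\emph{Condition \textnormal{(F4)}.} In the Grothendieck ring of $X$, put
$y_s=[\cO(-s)]$ and $\varepsilon_s=1-y_s$. Then $\varepsilon_s^2=0$, and
the Euler characteristic $\chi$ takes the value $1$ on every squarefree
monomial in the $\varepsilon_s$. By Lemma~\ref{lem:bundle},
\[
\kappa_F(t)=\chi\Bigl(\sum_k(-t)^k[\Lambda^k\cE]\Bigr)
=\chi\Biggl(\frac{\prod_e(1-ty_{s(e)})}
{\prod_{A\in\cP}(1-ty_{r_A}y_{c_A})}\Biggr).
\]
With $\tau=t/(1-t)$ we have $1-ty_s=(1-t)(1+\tau\varepsilon_s)$ and
\[
\frac{(1-ty_r)(1-ty_c)}{1-ty_ry_c}
=\frac{(1-t)(1+\tau\varepsilon_r)(1+\tau\varepsilon_c)}
{1+\tau(\varepsilon_r+\varepsilon_c-\varepsilon_r\varepsilon_c)}
=(1-t)\Bigl(1+\frac{t\,\varepsilon_r\varepsilon_c}{(1-t)^2}\Bigr).
\]
Each strip has one more rung than it has cells. Therefore
\[
\kappa_F(t)=(1-t)^{|\cP|+n}\,\chi\Biggl(\prod_s(1+\tau\varepsilon_s)
\prod_{A\in\cP}
\Bigl(1+\frac{t\,\varepsilon_{r_A}\varepsilon_{c_A}}{(1-t)^2}\Bigr)\Biggr).
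\]
Expand the last product. Its nonzero terms correspond to the placements of
non-attacking rooks. A placement of $k$ rooks has coefficient
$t^k(1-t)^{-2k}$, and each of the $n-2k$ unoccupied strips contributes the
factor $1+\tau=(1-t)^{-1}$. So the Euler characteristic equals
$(1-t)^{-n}\rho_\cP(t)$, as required.
\end{proof}

\subsection{Unmixedness and the rook formula}

\begin{Theorem}\label{thm:thin}
Let $\cP$ be a collection of cells each of whose components is simple or
thin. Then the following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] $h_\cP(t)=\rho_\cP(t)$;
\item[\textnormal{(b)}] $K[\cP]$ is Cohen--Macaulay;
\item[\textnormal{(c)}] $I_\cP$ is unmixed;
\item[\textnormal{(d)}] $\hgt I_\cP=|\cP|$.
\end{enumerate}
When they hold, $\reg K[\cP]$ is the rook number of $\cP$.
\end{Theorem}

\begin{proof}
The implication (b)$\Rightarrow$(c) is standard, and (c)$\Rightarrow$(d)
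follows from Lemma~\ref{lem:height}. Since $I_\cP$ contains no linear form,
the coefficient of $t$ in $h_\cP(t)$ is $\hgt I_\cP$. In $\rho_\cP(t)$ it
is $|\cP|$. Thus (a)$\Rightarrow$(d).

Assume (d). Every component of $\cP$ has a rook complex. For a thin
component this is Proposition~\ref{prop:complex}. For a simple component,
the minimal free resolution is a rook complex, by Theorem~\ref{thm:QSS},
Lemma~\ref{lem:height} and Theorem~\ref{thm:simple}. Extend these complexes
to $S$, and let $F$ be their tensor product over $S$. Each inner interval
lies in one component. So $I_\cP$ is the sum of the ideals of the
components, and $\rho_\cP$ is the product of their switching rook
polynomials. A bounded exact complex of free modules is contractible, so
(F3) passes to the tensor product. Hence $F$ is a rook complex for $\cP$.

By (d) and (F3), the complex $F_{\mathfrak p}$ is exact for all primes of
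height less than $|\cP|$. Its length is at most $|\cP|$. The acyclicity
lemma of Peskine and Szpiro~\cite[Lemme~1.8]{PS} now shows that $H_i(F)=0$
for $i>0$. So $K[\cP]$ has projective dimension at most $\hgt I_\cP$, which
gives (b). By (F4), its Hilbert series is
$\rho_\cP(t)/(1-t)^{|V(\cP)|-|\cP|}$. This gives (a) and the regularity.
\end{proof}

\section{Counterexamples among polyominoes with holes}\label{sec:examples}

In this section, $\langle i,j\rangle$ denotes the cell
$[i,i+1]\times[j,j+1]$. All statements hold over every field.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\foreach \x/\y in {0/1,0/2,1/1,1/0,2/0,1/3,2/3,2/2,3/2,3/1}
  \draw[fill=gray!15] (\x,\y) rectangle ++(1,1);
\foreach \x/\y in {2/-1,3/-1,4/-1,4/0,4/1}
  \draw[fill=gray!50] (\x,\y) rectangle ++(1,1);
\foreach \x in {1,2,3} \foreach \y in {1,2,3} \fill (\x,\y) circle (4pt);
\begin{scope}[xshift=12.5cm,yshift=.5cm]
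\foreach \x/\y in {-2/0,-1/0,0/0,1/0,2/0,
  2/-1,3/-1,4/-1,4/0,4/1,5/0,5/1,1/2,2/2,3/2,4/2,
  -2/-1,-3/-1,-4/-1,-4/0,-4/1,-5/0,-5/1,-1/2,-2/2,-3/2,-4/2}
  \draw[fill=gray!15] (\x,\y) rectangle ++(1,1);
\draw[fill=gray!50] (0,1) rectangle ++(1,1);
\node at (.5,1.5) {\small $C$};
\end{scope}
\end{tikzpicture}
\caption{The polyominoes of Theorem~\ref{thm:mixed} (left) and
Theorem~\ref{thm:zigzag} (right).}
\label{fig:examples}
\end{figure}

\subsection{Height and the rook formula}

\begin{Example}\label{ex:boards}
For $m\geq4$, let $\mathcal D_m$ be obtained from the board $[0,m]^2$ by
removing its four corner cells, the cells $\langle i,i+1\rangle$ with
$1\leq i\leq m-3$, and the cell $\langle m-2,1\rangle$. It has $m^2-m-2$
cells, and every row and every column of the board has lost a cell.

No two points on the boundary of the board are opposite corners of an inner
interval of $\mathcal D_m$. Indeed, if they lie on adjacent sides, the
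interval contains a corner cell of the board. If they lie on opposite
sides, it contains a full row or column of the board. So both terms of
every inner minor are divisible by a variable at an interior point of the
board. Hence
\[
\hgt I_{\mathcal D_m}\leq(m-1)^2=|\mathcal D_m|-(m-3).
\]
For $m\geq5$ the collection $\mathcal D_m$ is a polyomino, so the height of
a polyomino ideal can be arbitrarily far below the number of cells.
Comparing the coefficients of $t$ shows that
$h_{\mathcal D_m}\neq\rho_{\mathcal D_m}$ for all $m\geq4$. Note that
$\mathcal D_4$ has exactly ten cells. It is therefore an exception to the
computer verification reported in~\cite{NQR}, if that is meant to include
all collections with ten cells.
\end{Example}

\begin{Theorem}\label{thm:mixed}
Let $\cP=\mathcal D_4\cup\mathcal Q$, where
\[
\mathcal Q=\{\langle2,-1\rangle,\langle3,-1\rangle,\langle4,-1\rangle,
\langle4,0\rangle,\langle4,1\rangle\}.
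\]
Then $\cP$ is a thin polyomino with $15$ cells and $\hgt I_\cP\leq14$. In
particular, $I_\cP$ is not unmixed, $K[\cP]$ is not Cohen--Macaulay, and
$h_\cP(t)$ is not the rook polynomial.
\end{Theorem}

\begin{proof}
Figure~\ref{fig:examples} shows $\cP$, with $\mathcal Q$ shaded darker and
the points of $Z=\{1,2,3\}^2$ marked. The only inner intervals that lie
neither in $\mathcal D_4$ nor in $\mathcal Q$ are $[2,3]\times[-1,1]$ and
$[3,5]\times[1,2]$. Each has two adjacent corners in $Z$. Together with
Example~\ref{ex:boards}, this gives
\[
I_\cP\subseteq(x_v:v\in Z)+I_{\mathcal Q}.
\]
The sets $Z$ and $V(\mathcal Q)$ are disjoint, so by Lemma~\ref{lem:height}
the right side has height at most $9+5$. The remaining assertions follow
from Theorem~\ref{thm:thin}.
\end{proof}

\subsection{Primality and zig-zag walks}

\begin{Definition}[{\cite[Section~3]{MRR}}]\label{def:zigzag}
A {\em zig-zag walk} of a polyomino $\cP$ is a cyclic sequence of distinct
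inner intervals $I_1,\ldots,I_\ell$, where $I_i$ has pairs of opposite
corners $v_i,z_i$ and $u_i,v_{i+1}$ (indices modulo $\ell$), such that:
\begin{enumerate}
\item[\textnormal{(Z1)}] $I_i\cap I_{i+1}=\{v_{i+1}\}$ for all $i$;
\item[\textnormal{(Z2)}] $v_i$ and $v_{i+1}$ lie on a common line of $\cP$
for all $i$;
\item[\textnormal{(Z3)}] for $i\neq j$, no inner interval contains both
$z_i$ and $z_j$.
\end{enumerate}
\end{Definition}

Mascia, Rinaldo and Romeo~\cite{MRR} proved that $I_\cP$ is not prime if
$\cP$ has a zig-zag walk, and they conjectured the converse.

\begin{Theorem}\label{thm:zigzag}
Let $\cP$ consist of the cells of the rectangles
\begin{gather*}
J=[-2,3]\times[0,1],\qquad C=[0,1]\times[1,2],\\
[2,5]\times[-1,0],\qquad[4,6]\times[0,2],\qquad[1,5]\times[2,3],
\end{gather*}
and of their mirror images in the line $x=\frac12$. Then $\cP$ is a
polyomino with $28$ cells, $I_\cP$ is not prime, and $\cP$ has no zig-zag
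walk.
\end{Theorem}

\begin{proof}
\emph{The ideal is not prime.} Consider the following vertices, with
$v_9=v_1$:
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\ \hline
v_i&(0,2)&(1,2)&(5,2)&(5,0)&(3,0)&(-2,0)&(-4,0)&(-4,2)\\
z_i&(1,1)&(5,3)&(6,0)&(3,-1)&(-2,1)&(-4,-1)&(-5,2)&(0,3)\\
u_i&(0,1)&(1,3)&(6,2)&(5,-1)&(3,1)&(-2,-1)&(-5,0)&(-4,3)
\end{array}
\]
Each $x_{v_i}x_{z_i}-x_{v_{i+1}}x_{u_i}$ is an inner minor. Using these
relations in turn gives $x_{v_1}g\in I_\cP$, where
$g=\prod_ix_{z_i}-\prod_ix_{u_i}\neq0$. The only two points $z_i$ in a
common inner interval are $z_1$ and $z_5$, and they lie on one horizontal
line. So no term of an inner minor divides $\prod_ix_{z_i}$, and
$g\notin I_\cP$. As $x_{v_1}\notin I_\cP$, the ideal is not prime.

\emph{There is no zig-zag walk.} Suppose that $I_1,\ldots,I_\ell$ is one,
with corners named as in Definition~\ref{def:zigzag}. Removing $C$ from
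$\cP$ leaves a simple polyomino. Its ideal is prime by
Theorem~\ref{thm:QSS}, so it has no zig-zag walk. Hence some $I_i$ contains
$C$, and then $I_i=C$ or $I_i=C'$, where $C'=[0,1]\times[0,2]$.

By (Z1), two consecutive intervals contain diagonally opposite cells at
their common corner. The cells $\langle-1,-1\rangle$ and
$\langle1,-1\rangle$ are not in $\cP$, so neither $v_i$ nor $v_{i+1}$
equals $(0,0)$ or $(1,0)$. Thus $v_iv_{i+1}$ is a side of $C$, and $I_i=C$
unless it is the upper side. If $(1,1)$ is an end of this side, then the
neighbouring interval of the walk at that point has $(1,1)$ as its upper
left corner. So it is $[1,2]\times[0,1]$ or $[1,3]\times[0,1]$, and it lies
in $J$. By symmetry, a neighbouring interval at $(0,1)$ also lies in $J$.

\emph{Case I: $v_iv_{i+1}$ is the lower side of $C$.} The distinct
intervals $I_{i-1}$ and $I_{i+1}$ lie in $J$. So $z_{i-1},z_{i+1}\in J$,
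against (Z3).

\emph{Case II: $v_iv_{i+1}$ is a vertical side of $C$.} By symmetry, we may
assume that it is the right side. If $v_{i+1}=(1,1)$, then $z_i=(0,1)$ and
$z_{i+1}$ both lie in $J$, against (Z3). So $v_i=(1,1)$ and $z_i=(0,2)$.
The corner $v_{i-1}$ of $I_{i-1}$ is not $(1,0)$, because
$\langle0,-1\rangle\notin\cP$. Hence it is the upper right corner, and
$z_{i-1}=(1,0)$. Then $z_{i-1},z_i\in C'$, against (Z3).

\emph{Case III: $v_iv_{i+1}$ is the upper side of $C$.} Then $z_i$ is a
lower corner of $C$ or of $C'$, so $z_i\in J\cap C'$. The closed polygon
$v_1v_2\cdots v_\ell$ crosses the line $x=\frac12$ along $v_iv_{i+1}$, so
it crosses it again along $v_jv_{j+1}$ for some $j\neq i$. Every inner
interval that meets this line lies in $J$ or in $C'$. So one of $J$ and
$C'$ contains both $z_i$ and $z_j$, against (Z3).
\end{proof}

\begin{Remark}
The eight intervals in the first part of the proof satisfy (Z1) and (Z2).
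They also satisfy a weaker form of (Z3), namely that no two points $z_i$
are opposite corners of an inner interval. The same argument shows that
every such sequence obstructs primality. Theorem~\ref{thm:zigzag} disproves
the conjecture as stated in~\cite{MRR}; it does not decide whether these
more general sequences detect all non-prime polyomino ideals.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ANQV}
M.~Amalore Nambi, F.~Navarra, A.~A.~Qureshi and D.~Veer,
\emph{Squarefree powers of simplicial forests}, arXiv:2611.27531 (2026).

\bibitem{CNU}
C.~Cisto, F.~Navarra and R.~Utano,
\emph{Hilbert--Poincar\'e series and Gorenstein property for some
non-simple polyominoes}, Bull. Iranian Math. Soc. \textbf{49} (2023).

\bibitem{EHQR}
V.~Ene, J.~Herzog, A.~A.~Qureshi and F.~Romeo,
\emph{Regularity and the Gorenstein property of $L$-convex polyominoes},
Electron. J. Combin. \textbf{28} (2021).

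\bibitem{GG}
M.~C.~Golumbic and C.~F.~Goss,
\emph{Perfect elimination and chordal bipartite graphs},
J. Graph Theory \textbf{2} (1978), 155--163.

\bibitem{HHM}
J.~Herzog, T.~Hibi and S.~Moradi,
\emph{Binomial ideals attached to finite collections of cells},
Comm. Algebra \textbf{52} (2024).

\bibitem{HHTZ}
J.~Herzog, T.~Hibi, N.~V.~Trung and X.~Zheng,
\emph{Standard graded vertex cover algebras, cycles and leaves},
Trans. Amer. Math. Soc. \textbf{360} (2008), 6231--6249.

\bibitem{HS}
J.~Herzog and S.~Saeedi Madani,
\emph{The coordinate ring of a simple polyomino},
Illinois J. Math. \textbf{58} (2014), 981--995.

\bibitem{JN}
R.~Jahangir and F.~Navarra,
\emph{Shellable simplicial complex and switching rook polynomial of frame
polyominoes}, J. Pure Appl. Algebra \textbf{228} (2024).

\bibitem{KP}
T.~K\'alm\'an and A.~Postnikov,
\emph{Root polytopes, Tutte polynomials, and a duality theorem for
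bipartite graphs}, Proc. Lond. Math. Soc. \textbf{114} (2017), 561--588.

\bibitem{MRR}
C.~Mascia, G.~Rinaldo and F.~Romeo,
\emph{Primality of multiply connected polyominoes},
Illinois J. Math. \textbf{64} (2020), 291--304.

\bibitem{NQR}
F.~Navarra, A.~A.~Qureshi and G.~Rinaldo,
\emph{Switching rook polynomials of collections of cells}, preprint (2025).

\bibitem{OT}
H.~Ohsugi and A.~Tsuchiya,
\emph{Reflexive polytopes arising from bipartite graphs with
$\gamma$-positivity associated to interior polynomials},
Selecta Math. (N.S.) \textbf{26} (2020).

\bibitem{PS}
C.~Peskine and L.~Szpiro,
\emph{Dimension projective finie et cohomologie locale},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem{Q}
A.~A.~Qureshi,
\emph{Ideals generated by $2$-minors, collections of cells and stack
polyominoes}, J. Algebra \textbf{357} (2012), 279--303.

\bibitem{QRR}
A.~A.~Qureshi, G.~Rinaldo and F.~Romeo,
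\emph{Hilbert series of parallelogram polyominoes},
Res. Math. Sci. \textbf{9} (2022).

\bibitem{QSS}
A.~A.~Qureshi, T.~Shibuta and A.~Shikama,
\emph{Simple polyominoes are prime},
J. Commut. Algebra \textbf{9} (2017), 413--422.

\bibitem{RR}
G.~Rinaldo and F.~Romeo,
\emph{Hilbert series of simple thin polyominoes},
J. Algebraic Combin. \textbf{54} (2021), 607--624.

\bibitem{RU}
F.~R\"ohrle and M.~Ulirsch,
\emph{Logarithmic concavity of bimatroids}, preprint (2024).

\bibitem{St}
R.~P.~Stanley,
\emph{Hilbert functions of graded algebras},
Adv. Math. \textbf{28} (1978), 57--83.

\bibitem{W}
J.~Weyman,
\emph{Cohomology of vector bundles and syzygies},
Cambridge Tracts in Mathematics \textbf{149}, Cambridge University Press,
2003.

\end{thebibliography}

\end{document}
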